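\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Hyp}{{\rm Hyp}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Defi}{Definition}[section]
\newtheorem{Rem}[Defi]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Defi]{Proposition}
\newtheorem{Lemma}[Defi]{Lemma}
\newtheorem{Thm}[Defi]{Theorem}
\newtheorem{Fact}[Defi]{Fact}

\title[Kuga curves in genus 3]{Non-complete Kuga curves of hyperelliptic Jacobians in genus three: a short proof and one exception}
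\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Grushevsky and M\"oller asserts that every non-complete Kuga curve lying generically in the hyperelliptic locus in genus~3 has period matrices $\diag(t,t,0)+M$. We show that this is false as stated, and that there is exactly one exception: an explicit Shimura curve of Jacobians isogenous to cubes of elliptic curves.

The corrected theorem has a short proof, which compares the terms of a theta series indexed by the shortest lattice vectors. We also give a short proof, with no theta functions, of their theorem that this locus contains infinitely many Shimura curves.
\end{abstract}
\maketitle

\section{Introduction}
Let $\cA_g$ be the moduli stack of complex principally polarized abelian varieties (ppav) of dimension $g$, and let $\HH_g$ be the Siegel space. A {\em Kuga curve} in $\cA_g$ is a one-dimensional locally symmetric subvariety induced by a $\QQ$-subgroup of $\Sp_{2g}$. It is a {\em Shimura curve} if it passes through a CM point. For large $g$ no such curve is expected to lie generically in the locus of Jacobians, see \cite{MO}. Lu and Zuo \cite{LZ} excluded Shimura curves from the hyperelliptic locus for $g>7$, while for $g\le4$ the locus of Jacobians contains infinitely many of them, see \cite{GM,FGS}.

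We consider the locus $\Hyp_3\subset\cA_3$ of Jacobians of smooth hyperelliptic curves. According to Grushevsky and M\"oller \cite[Theorem~1.1]{GM}, every non-complete Kuga curve lying generically in $\Hyp_3$ has, in a suitable basis, period matrices
\begin{equation}\label{eq:standard}
\begin{pmatrix} t&0&0\\ 0&t&0\\ 0&0&0\end{pmatrix}+M,\qquad t\in\HH,
\end{equation}
with $M$ constant. In their terminology, it has degeneration of type $\sigma_{1+1}$ with equal orders of growth. This statement cannot be proved as it stands, because of the following counterexample.

\begin{Thm}\label{thm:exception}
The period matrices
\begin{equation}\label{eq:exception}
\Pi_*(t)=\begin{pmatrix}
2t+\frac12& t+\frac23& t-\frac23\\[2pt]
t+\frac23& 3t+\frac23& t\\[2pt]
t-\frac23& t& 3t-\frac23
\end{pmatrix},\qquad t\in\HH,
\end{equation}
define a non-complete Shimura curve $C_*$ lying generically in $\Hyp_3$. This curve cannot be written in the form \eqref{eq:standard}.
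\end{Thm}

Our main result says that the statement holds for all other curves.

\begin{Thm}\label{thm:main}
Let $C\subset\cA_3$ be a non-complete Kuga curve lying generically in $\Hyp_3$. Then either $C=C_*$, or $C$ has period matrices \eqref{eq:standard} in a suitable basis.
\end{Thm}

\begin{Rem}
The argument in \cite{GM} goes through the eight boundary strata of a toroidal compactification of $\cA_3$, computes Fourier-Jacobi expansions at each, and applies Mann's theorem on sums of roots of unity. The curve $C_*$ is lost at the stratum $\sigma_{C_4}$, see Remark~\ref{rem:gap}. We know of no other proof, and of no earlier appearance of $C_*$.

We keep the starting point of \cite{GM}, which is to expand a theta constant along the parametrization provided by a theorem of Viehweg and Zuo. We need neither a compactification nor Mann's theorem. Most of the case analysis is replaced by one statement, Proposition~\ref{prop:cancel}: no two leading terms of the theta series are opposite to each other.
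\end{Rem}

We also reprove the other main result of Grushevsky and M\"oller, which shows that the case \eqref{eq:standard} occurs infinitely often.

\begin{Thm}[{\cite[Theorem~1.3]{GM}}]\label{thm:construct}
Let $u\in\QQ(i)\setminus\ZZ[i]$. Then the matrices
$$
\Pi_u(t)=\begin{pmatrix} t+iu^2&u^2/2&iu\\ u^2/2&t&u\\ iu&u&i\end{pmatrix},
\qquad \operatorname{Im}t>(\operatorname{Im}u)^2,
$$
define a Shimura curve $C_u$ lying generically in $\Hyp_3$. Infinitely many of the $C_u$ are pairwise distinct.
\end{Thm}

Our range of $t$ differs from the one printed in \cite{GM}. It is exactly the set where $\Pi_u(t)\in\HH_3$.

\subsection*{Outline of the paper}
Section~\ref{sec:back} collects the classical facts that we use. In Section~\ref{sec:vanishing} we restrict a theta constant to a Kuga curve and prove Proposition~\ref{prop:cancel}. Sections~\ref{sec:rank1}, \ref{sec:rank3} and~\ref{sec:rank2} treat torus rank 1, 3 and~2, and together prove Theorem~\ref{thm:main}. Theorem~\ref{thm:construct} is proved in Section~\ref{sec:examples}. Theorem~\ref{thm:exception} is proved in Section~\ref{sec:exception}, independently of the classification.

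\section{Background and notation}\label{sec:back}
We put $\ex(z):=e^{2\pi iz}$. We regard a symmetric matrix $\tau$ as a bilinear form $\tau(m,n)=m^T\tau n$ on $\ZZ^3$, and write $\tau[n]:=\tau(n,n)$. The ppav defined by $\tau\in\HH_3$ does not change if we change the basis $e_1,e_2,e_3$ of $\ZZ^3$, or add an integral symmetric matrix to $\tau$. In particular, it is decomposable if both off-diagonal entries in the $j$-th row of $\tau$ are integers. We then say that $e_j$ {\em splits off}. The Jacobian of a smooth curve is indecomposable.

The theta function with characteristic $\eps,\delta\in\{0,1\}^g$ is
$$
\theta_{[\eps,\delta]}(\tau,z)=\sum_{n\in\eps+2\ZZ^g}\ex\bigl(\tau[n]/8+n^Tz/2+n^T\delta/4\bigr).
$$
Its value at $z=0$ is a {\em theta constant}, called {\em even} if $\eps^T\delta$ is even. For $g=1$ the zeros of $\theta_{[1,1]}$ are the points of $\ZZ+\ZZ\tau$, those of $\theta_{[0,0]}$ are the points of $\frac{1+\tau}2+\ZZ+\ZZ\tau$, and all are simple. For $g=3$ we use the following, see \cite{OU} and \cite[Chapter~VI]{ACGH}.

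\begin{Fact}\label{fact}
{\rm (a)} An indecomposable ppav of dimension $3$ is the Jacobian of a smooth curve $X$. This curve is hyperelliptic if and only if an even theta constant vanishes. If $X$ is not hyperelliptic, the automorphism group of the ppav is $\Aut(X)\times\{\pm1\}$.

{\rm (b)} Let $X$ be hyperelliptic of genus $3$, with canonical map $\phi:X\to\PP^2$. The theta divisor has a unique singular point. Translated so that this point is the origin, it equals $\{x+y-g^1_2: x,y\in X\}$. Its projectivized tangent cone at the origin is the conic $\phi(X)$. At any other point $x+y-g^1_2$, its projectivized tangent plane is the line cutting out $\phi(x)+\phi(y)$ on this conic.
\end{Fact}

\section{Theta constants vanishing on Kuga curves}\label{sec:vanishing}
The only result on Kuga curves that we need is the following. It is stated in \cite{VZ} for families attaining the Arakelov bound, which Kuga curves do by \cite{MVZ}.

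\begin{Thm}[{\cite[Theorem~0.2]{VZ}}]\label{thm:VZ}
After a finite \'etale base change, the family of abelian varieties over a non-complete Kuga curve is isogenous to $F\times\cE^r$, where $F$ is constant, $r\ge1$, and $\cE$ is a modular family of elliptic curves, with fibers $\cE_t=\CC/(\ZZ+t\ZZ)$ for $t\in\HH$.
\end{Thm}

The number $r$ is the {\em torus rank}. As in \cite[Section~4]{GM}, the theorem gives a normal form.

\begin{Lemma}\label{le:form}
A non-complete Kuga curve in $\cA_3$ has period matrices $\tau=tE+M$, $t\in\HH$, where $E$ is rational and positive semidefinite of rank~$r$, and $M$ is constant. If $r=3$, then $M$ is rational.
\end{Lemma}
\begin{proof}
The fiber over $t$ has tangent space $\CC^r\oplus T_0F$, and the rational span of its lattice is $\QQ^r\oplus t\QQ^r\oplus H_1(F,\QQ)$. For very general $t$ we have $\operatorname{End}(\cE_t)=\ZZ$ and $\operatorname{Hom}(\cE_t,F)=0$. Hence $\QQ^r$ is isotropic for the polarization, and $H_1(F,\QQ)$ is orthogonal to the other two summands. Choose a flat symplectic basis $\alpha_j,\beta_j$ of the lattice such that the $\alpha_j$ span the sum of $\QQ^r$ and a Lagrangian subspace of $H_1(F,\QQ)$. As tangent vectors, the $\alpha_j$ are constant, and each $\beta_j$ is a constant plus $t$ times a vector of $\QQ^r$. Expressing the $\beta_j$ through the $\alpha_j$ gives $tE+M$ with the stated rank and rationality. Since $\operatorname{Im}\tau>0$ for all $t$, the form $E$ is semidefinite.
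\end{proof}

\begin{Rem}\label{rem:converse}
Conversely, let $E_0$ be a positive definite rational $r\times r$ matrix and $Z\in\HH_{3-r}$. The matrices $\diag(tE_0,Z)$ form an orbit of a $\QQ$-subgroup $\SL_2\subset\Sp_6$. The same then holds for $A\diag(tE_0,Z)A^T+R$, whenever $A$ is invertible, $R$ is symmetric, and both are rational. These matrices thus define a non-complete Kuga curve, with fibers isogenous to the product of $\cE_t^r$ and the ppav given by $Z$. It is a Shimura curve if $r=3$ or if $Z$ is a CM point.
\end{Rem}

Until the end of Section~\ref{sec:rank2} we fix a curve $C$ as in Theorem~\ref{thm:main}, with $\tau=tE+M$ as in Lemma~\ref{le:form}. Then no basis vector splits off for all~$t$, and some even theta constant $\theta_{[\eps,\delta]}(\tau,0)$ vanishes for all $t$. On the coset $S:=\eps+2\ZZ^3$ the integer $n^T\delta$ is even, so that $\ex(n^T\delta/4)=\ex((n^T\delta)^2/8)$. Adding $\delta\delta^T$ to $M$, we may therefore assume that $\delta=0$.

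The terms of the theta constant are now
$$c(n):=\ex(\tau[n]/8)=c(-n),\qquad n\in S,$$
and $c(n)$ is a non-zero constant times $\ex(tE[n]/8)$. Thus the vanishing means that
\begin{equation}\label{eq:shell}
\sum_{n\in S,\ E[n]=\mu}c(n)=0\qquad\text{for every }\mu .
\end{equation}
We call $v\in S$ {\em minimal} if $E[v]$ is the least value of $E$ on $S$, and we put $K:=\ZZ^3\cap\ker E$. The next lemma and formula \eqref{eq:selling} are standard in the reduction theory of Selling and Voronoi, see \cite{CS}.

\begin{Lemma}\label{le:basis}
If $v$ and $w$ are minimal and $v\pm w\notin K$, then $e_1=(v+w)/2$ and $e_2=(v-w)/2$ map to part of a basis of $\ZZ^3/K$.
\end{Lemma}
\begin{proof}
We work modulo $K$. The vectors $e_1,e_2$ are non-zero, and they are orthogonal for $E$ because $E[v]=E[w]$. If they are not part of a basis, there is a non-zero lattice vector $m=ae_1+be_2$ with $0\le a,b<1$. Then $v-2m=(1-2a)e_1+(1-2b)e_2$ lies in $S$ and is shorter than $v$.
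\end{proof}

In any basis of $\ZZ^3$ for which $e_1\pm e_2$ are minimal we have
\begin{equation}\label{eq:S}
E_{12}=0,\qquad S=\{n: n_1,n_2\text{ odd},\ n_3\text{ even}\}.
\end{equation}
We call such a basis {\em adapted} if moreover $K\subset\ZZ e_2$. By adding multiples of $e_1,e_2$ to $e_3$ and changing the signs of $e_1,e_2$, we always normalize an adapted basis so that $0\le 2E_{j3}\le E_{jj}$ for $j=1,2$. With $p:=E_{33}-E_{13}-E_{23}$ we then have
\begin{equation}\label{eq:selling}
E[n]=\sum_{j=1,2}\Bigl((E_{jj}-E_{j3})\,n_j^2+E_{j3}\,(n_j+n_3)^2\Bigr)+p\,n_3^2 .
\end{equation}

\begin{Lemma}\label{le:next}
In an adapted basis $p\ge0$, and one of $p,E_{13},E_{23}$ is positive. The least value of $E$ on $\{n\in S:n_3\ne0\}$ is $E_{11}+E_{22}+4p$. It is attained exactly at the vectors $\pm(n_1,n_2,2)$ with $n_j\in I_j$, where
$$
I_j=\begin{cases}\{-1\}&\text{if }E_{j3}>0,\\ \{\pm1\}&\text{if }E_{j3}=0<E_{jj},\\ 1+2\ZZ&\text{if }E_{jj}=0.\end{cases}
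$$
\end{Lemma}
\begin{proof}
Comparing $(-1,-1,2)$ with the minimal vector $(1,1,0)$ gives $p\ge0$, and $p+E_{13}+E_{23}=E_{33}>0$ since $e_3\notin K$. The rest is read off from \eqref{eq:selling}: the integers $n_j$ and $n_j+n_3$ are odd, and for $|n_3|\ge4$ they cannot both be $\pm1$.
\end{proof}

\begin{Prop}\label{prop:cancel}
In an adapted basis $c(e_1+e_2)\ne-c(e_1-e_2)$. Equivalently, the constant $\tau_{12}$ is not an odd integer.
\end{Prop}
\begin{proof}
The quotient of the two terms is $\ex(\tau_{12}/2)$, whence the equivalence. Suppose that $\tau_{12}$ is odd. For odd $n_1,n_2$ we then have $\ex(\tau_{12}n_1n_2/4)=\pm i^{n_1+n_2-1}$, with a fixed sign. So the terms with $n_3=0$ cancel under $n_1\mapsto-n_1$, and by Lemma~\ref{le:next} the relation \eqref{eq:shell} for $\mu=E_{11}+E_{22}+4p$ becomes
$$
\prod_{j=1,2}\ \sum_{k\in I_j} i^k\,\ex\bigl(\tau_{jj}k^2/8+\tau_{j3}k/2\bigr)=0 .
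$$
In the three cases of Lemma~\ref{le:next}, the $j$-th factor is a single non-zero term, a non-zero multiple of $\sin\pi\tau_{j3}$, or $\theta_{[1,1]}(\tau_{jj},\tau_{j3})$. Hence $\tau_{j3}\in\ZZ+\ZZ\tau_{jj}$ for some $j$. Subtracting a multiple of $e_j$ from $e_3$ makes $\tau_{j3}$ an integer. Since $\tau_{12}$ is also an integer, $e_j$ splits off, a contradiction.
\end{proof}

\section{Non-existence in torus rank 1}\label{sec:rank1}
As noted in \cite{GM}, this case also follows from work of Xiao \cite{Xiao}. We give a direct argument.

\begin{Prop}\label{prop:rank1}
The torus rank of $C$ is not $1$.
\end{Prop}
\begin{proof}
Otherwise $E[n]=E_{11}n_1^2$ in some basis. By \eqref{eq:shell} and the symmetry $n\mapsto-n$, the terms $c(n)$ with any given $n_1$ add up to zero. Thus $\theta_{[\eps,0]}(\tau,z)$ vanishes on the line $\CC e_1$.

Fix $t$ such that $\tau$ is a period matrix of a hyperelliptic curve $X$. The function $\theta_{[\eps,0]}(\tau,z)$ is even and vanishes at the origin, so its divisor is the one described in Fact~\ref{fact}(b). The direction $\xi\in\PP^2$ of our line lies in the tangent cone at the origin, that is, on the conic $\phi(X)$. At any other point $x+y-g^1_2$ of the image of the line, $\xi$ lies in the tangent plane, and hence equals $\phi(x)$ or $\phi(y)$. So the line maps into one of the curves $x+X-g^1_2$ with $\phi(x)=\xi$. This is impossible, since the tangent directions of these curves are given by the non-constant map $\phi$.
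\end{proof}

\section{Uniqueness in torus rank 3}\label{sec:rank3}
Here $K=0$ and $M$ is real, so all terms in a relation \eqref{eq:shell} have the same absolute value. Three such numbers with sum zero form an equilateral triangle. Four such numbers with sum zero form a rhombus, and so consist of two opposite pairs. We put
$$\Lambda:=\{x\in\ZZ^4: x_1+x_2+x_3+x_4=0\}.$$

\begin{Lemma}\label{le:C4}
If $r=3$, we can identify $\ZZ^3$ with $\Lambda$ so that $S$ consists of the vectors with all coordinates odd, and $E[x]=\sum\ell_jx_j^2$ with all $\ell_j>0$.
\end{Lemma}
\begin{proof}
By \eqref{eq:shell} there are at least two pairs $\pm v,\pm w$ of minimal vectors. By Lemma~\ref{le:basis} any two such pairs give an adapted basis, so $c(v)\neq-c(w)$ by Proposition~\ref{prop:cancel}. Hence the number of pairs is neither two nor four. By Lemma~\ref{le:next} this number is two if $p>0$, and four if $p=0=E_{13}E_{23}$. Thus $p=0$ and $E_{13},E_{23}>0$. In view of \eqref{eq:selling} we can take $x=(n_1,\,-n_1-n_3,\,-n_2,\,n_2+n_3)$.
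\end{proof}

\begin{Prop}\label{prop:rank3}
If $C$ has torus rank $3$, then $C=C_*$.
\end{Prop}
\begin{proof}
We permute the $x_j$ and rescale $t$ so that $1=\ell_1\le\dots\le\ell_4$. The squares of $x_1,\dots,x_4$, $y_1:=(x_1+x_4)/2$ and $y_2:=(x_2+x_4)/2$ form a basis of the quadratic forms on $\Lambda$. Thus
$$\tau[x]=\sum\tau_jx_j^2+8\alpha y_1^2+8\beta y_2^2,\qquad \tau_j\in\ell_jt+\QQ,\quad\alpha,\beta\in\QQ.$$
The minimal vectors are the permutations of $(1,1,-1,-1)$, and for them \eqref{eq:shell} says that $1+\ex(\alpha)+\ex(\beta)=0$. After subtracting an integral form we thus have $\alpha=-\beta=\pm\frac13$. Put $\omega:=\ex(\alpha)$, $T_j:=\ex(\tau_j)$ and
$$\nu(x):=y_1^2-y_2^2=(x_1-x_2)(x_4-x_3)/4 .$$
Up to a common factor, $c(x)$ is the monomial $\omega^{\nu(x)}\prod T_j^{(x_j^2-1)/8}$. The monomials of degree one and two come from the permutations of $\pm(3,-1,-1,-1)$ and of $(3,-3,1,-1)$. So the vanishing of the theta constant reads
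\begin{equation}\label{eq:expansion}
T_1+T_2+T_3+T_4+2B+(\text{terms of degree}\ge3)=0,
\end{equation}
where
$$B=(T_1T_2+T_3T_4)+\omega\,(T_1T_3+T_2T_4)+\omega^2(T_1T_4+T_2T_3).$$
Each $T_j$ is $q^{\ell_j}$ times a constant of absolute value one, where $q=\ex(t)$. Let $m$ be the number of $j$ with $\ell_j=1$. The terms of order $q$ and $q^2$ give
\begin{equation}\label{eq:two}
T_1+\dots+T_m=0,\qquad \sum_{\ell_j=2}T_j+2B_m=0,
\end{equation}
where $B_m$ is the part of $B$ involving only $T_1,\dots,T_m$. In particular $m\ge2$.

\smallskip\noindent{\bf Case $m=4$.}
The $T_j$ form two opposite pairs $\pm U,\pm V$. The three brackets in $B$ are then $-U^2-V^2$, $2UV$ and $-2UV$ in some order. So $B=0$ gives $|U^2+V^2|=2\sqrt3\,|UV|$, which is impossible for $|U|=|V|$.

\smallskip\noindent{\bf Case $m=3$.}
Here $(T_1,T_2)$ is $(\omega^2T_3,\omega T_3)$ or $(\omega T_3,\omega^2T_3)$. In the first situation $2B_3=6T_3^2$, which $T_4$ cannot cancel. In the second, the monomial of a vector with $x_4=1$ is
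$$\omega^{x_2-x_1}\,T_3^{(x_1^2+x_2^2+x_3^2-3)/8},$$
because the exponent of $\omega$ is congruent to $(1-x_1^2)-(1-x_2^2)+(x_1+1)^2-(x_2+1)^2$ modulo~$3$. Replacing $(x_1,x_2,x_3)$ by $(x_2,x_3,x_1)$ multiplies this monomial by $\omega^{x_1+x_2+x_3}=\omega^{-1}$. So the terms with $x_4=\pm1$ add up to zero. What remains of \eqref{eq:expansion} is $T_4$ plus proper multiples of $T_4$, and this is not zero.

\smallskip\noindent{\bf Case $m=2$.}
By \eqref{eq:two} we have $T_2=-T_1$ and $\sum_{\ell_j=2}T_j=2T_1^2$. The triangle inequality forces $T_3=T_4=T_1^2$. We take $\tau_1$ as the new parameter $t$, and interchange $x_3$ and $x_4$ if $\alpha=-\frac13$. Up to an integral form this gives
\begin{equation}\label{eq:taustar}
\tau[x]=t\,(x_1^2+x_2^2+2x_3^2+2x_4^2)+\tfrac12x_2^2+\tfrac23(x_1-x_2)(x_4-x_3).
\end{equation}
In the coordinates $x_2,x_3,x_4$ on $\Lambda$ this is the matrix $\Pi_*(t)$.
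\end{proof}

\begin{Rem}\label{rem:gap}
The forms in Lemma~\ref{le:C4} make up the cone $\sigma_{C_4}$ of \cite{GM}. The proof of \cite[Proposition~6.8]{GM} excludes this cone by showing that one of the linear terms in \eqref{eq:expansion} has a non-zero coefficient. However, once the constant term vanishes there is no unique term of lowest order, and different monomials can cancel along a curve. They do so for $(T_1,T_2,T_3,T_4)=(q,-q,q^2,q^2)$.
\end{Rem}

\section{Orders of growth in torus rank 2}\label{sec:rank2}
Here $K=\ZZ f$ and $\tau[f]\in\HH$ is constant. We put $L:=\ZZ+\ZZ\tau[f]$ and $\vartheta(z):=\theta_{[0,0]}(\tau[f],z)$. For $n\in S$ we collect the terms
$$
\gamma(n):=\sum_{k\in\ZZ}c(n+2kf)=c(n)\,\vartheta\bigl(\tau(n,f)/2\bigr).
$$
This sum depends only on $\pm n$ modulo $K$.

\begin{Lemma}\label{le:nonzero}
If $v$ is minimal, then $\gamma(v)\ne0$.
\end{Lemma}
\begin{proof}
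Otherwise $\tau(v,f)=k+l\,\tau[f]$ with $k$ and $l$ odd. Put $e_1:=v-lf$ and $e_2:=f$. Then $e_1\pm e_2$ are minimal and $\tau(e_1,e_2)=k$. As $k\notin\ZZ\tau[f]$, we have $v\notin K$. Moreover $v$ is primitive modulo $K$, since if $v\equiv am$ with $a\ge2$ and $m\in\ZZ^3$, then $v-2m\in S$ is shorter. So $e_1,e_2$ extend to an adapted basis, contradicting Proposition~\ref{prop:cancel}.
\end{proof}

The elimination leading to the function $G$ below is taken from \cite[Section~7]{GM}.

\begin{Prop}\label{prop:rank2}
If $C$ has torus rank $2$, then it has period matrices of the form \eqref{eq:standard}.
\end{Prop}
\begin{proof}
By \eqref{eq:shell} and Lemma~\ref{le:nonzero} there are minimal vectors $v,w$ with $v\pm w\notin K$. Lemma~\ref{le:basis} gives a basis $e_1,e_2,e_3=f$ in which \eqref{eq:S} holds and $E=\diag(E_{11},E_{22},0)$. If $E_{11}=E_{22}$, we rescale $t$ and are done. Suppose then that $E_{11}<E_{22}$.

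The two smallest values of $E$ on $S$ are taken exactly at $(n_1,n_2)=(\pm1,\pm1)$ and at $(\pm3,\pm1)$. Thus $\gamma(ke_1+e_2)+\gamma(ke_1-e_2)=0$ for $k=1,3$. With $a:=\tau_{13}/2$, $b:=\tau_{23}/2$ and $\lambda:=-\ex(\tau_{12}/2)$ this says that
$$\vartheta(b-a)=\lambda\,\vartheta(b+a),\qquad \vartheta(b-3a)=\lambda^3\,\vartheta(b+3a).$$
Hence $b$ is a zero of
$$G(z):=\vartheta(z-3a)\,\vartheta(z+a)^3-\vartheta(z+3a)\,\vartheta(z-a)^3 .$$
The quotient $G/\vartheta^4$ is an odd elliptic function for $L$. Its only possible pole is the half period $\kappa$ where $\vartheta$ vanishes, and has order at most four. So $G$ is a constant multiple of $\vartheta(z)^4\wp'(z-\kappa)$, which vanishes only on $\frac12L$. If $G\not\equiv0$, we conclude that $2b\in L$. If $G\equiv0$, the triple zeros of its two summands agree, so $2a\in L$.

In both cases $\tau_{j3}\in L$ for some $j\in\{1,2\}$. Subtracting a multiple of $f$ from $e_j$, we make $\tau_{j3}$ an integer. In the new basis $n_3$ still has a fixed parity on $S$. Therefore $n_j\mapsto-n_j$ multiplies all the terms $c(n)$ with $n_1=n_2=1$ by the same factor $\pm\ex(-\tau_{12}/2)$, that is, $\gamma(w)=\pm\ex(-\tau_{12}/2)\gamma(v)$. Since $\gamma(w)=-\gamma(v)\ne0$, we get $\tau_{12}\in\ZZ$. Thus $e_j$ splits off, a contradiction.
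\end{proof}

Propositions~\ref{prop:rank1}, \ref{prop:rank3} and~\ref{prop:rank2} prove Theorem~\ref{thm:main}.

\section{Infinitely many Shimura curves of torus rank 2}\label{sec:examples}
The curves $C_u$ are explained by an automorphism of order four. That such an automorphism forces a curve to be hyperelliptic is an argument used by Weng \cite{Weng}. The curves of genus~3 with an automorphism whose square is the hyperelliptic involution form the special family~(8) in Moonen's list \cite{Moonen}.

\begin{proof}[Proof of Theorem~\ref{thm:construct}]
Write $u=a+bi$, $t'=t-ib^2$ and $f=(a,b,1)^T$, and let $A$ be the matrix with columns $e_1,e_2,f$. Then $\Pi_u(t)-A\diag(t',t',i)A^T$ is constant and rational. By Remark~\ref{rem:converse} we obtain a Shimura curve, whose fiber $Y$ over $t'\in\HH$ is isogenous to $\cE_{t'}^2\times\cE_i$.

Let $\pi_1,\pi_2,\pi_3$ be the columns of $\Pi_u(t)$. The matrix
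$$J=\begin{pmatrix}0&1&iu\\ -1&0&u\\ 0&0&i\end{pmatrix}$$
acts on the symplectic basis $e_j,\pi_j$ of the lattice by
$$e_2\mapsto e_1\mapsto-e_2,\qquad \pi_2\mapsto\pi_1\mapsto-\pi_2,\qquad e_3\mapsto\pi_3\mapsto-e_3 .$$
So $J$ is an automorphism of the ppav $Y$, with $J^2=-1$.

Since $Jf=if$, for real $m,n$ we have
$$(m+ni)f=(ma+nb)e_1+(mb-na)e_2+me_3+n\pi_3 .$$
This is a lattice vector if and only if both $m-ni$ and $(m-ni)u$ lie in $\ZZ[i]$. The formula also shows that the symplectic pairing of $f$ and $if$ is $\pm1$. Hence the line $\CC f$ covers an elliptic curve $F\subset Y$, on which the polarization has degree
$$d(u)=\bigl[\,\ZZ[i]:\{\lambda\in\ZZ[i]:\lambda u\in\ZZ[i]\}\,\bigr]>1 .$$

Now let $t'\notin\QQ(i)$, so that $F$ is the only elliptic curve in $Y$ isogenous to $\cE_i$. Suppose that $Y$ is decomposable. Then $J$ permutes its indecomposable factors, of which one or three are elliptic curves. Having order four, $J$ preserves an elliptic factor. This factor has multiplication by~$i$, so it is $F$, contradicting $d(u)>1$. Thus $Y$ is the Jacobian of a smooth curve $X$. Since $-1$ is not a square in $\Aut(X)\times\{\pm1\}$, Fact~\ref{fact}(a) shows that $X$ is hyperelliptic.

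Finally, by the uniqueness of $F$, the number $d(u)$ is determined by a very general point of $C_u$. As $d(1/k)=k^2$, the curves $C_{1/k}$ for $k\ge2$ are pairwise distinct.
\end{proof}

\section{The exceptional family}\label{sec:exception}
To prove Theorem~\ref{thm:exception} we need three consequences of the Jacobi triple product. They are classical, and we use Ramanujan's notation as in \cite{Berndt}:
$$
\varphi(q)=\sum_{k\in\ZZ}q^{k^2},\qquad \psi(q)=\frac12\sum_{k\text{ odd}}q^{(k^2-1)/8},\qquad \chi(q)=\prod_{k\ge0}(1+q^{2k+1}).
$$
We write $\psi(-q)=P(q)-N(q)$, where $P$ is the sum of the terms with $3\nmid k$, and $-N$ is the sum of those with $3\mid k$.

\begin{Lemma}\label{le:jacobi}
The terms of $\varphi(q)$ with $3\mid k$ add up to $\chi(q^3)P(q)$, and those with $3\nmid k$ add up to $2\chi(q^3)N(q)$. Moreover
\begin{equation}\label{eq:jacobi}
\chi(q)\,\chi(-q^2)\,\psi(-q)=\varphi(-q^2).
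\end{equation}
\end{Lemma}
\begin{proof}
The triple product identity states that
\begin{align*}
f(a,b)&:=\sum_{k\in\ZZ}a^{k(k+1)/2}b^{k(k-1)/2}\\
&\phantom{:}=\prod_{k\ge0}\bigl(1+a(ab)^k\bigr)\bigl(1+b(ab)^k\bigr)\bigl(1-(ab)^{k+1}\bigr).
\end{align*}
Put $(q)_\infty:=\prod_{k\ge1}(1-q^k)$. Using $(q)_\infty=\chi(-q)(q^2)_\infty$ and $\chi(q)\chi(-q)=\chi(-q^2)$ we get
\begin{align*}
\varphi(-q)&=f(-q,-q)=\chi(-q)\,(q)_\infty,\\
\psi(-q)&=f(-q,-q^3)=(q^2)_\infty/\chi(q),\\
f(q,q^2)&=(q^3)_\infty\,\chi(-q^3)/\chi(-q)=\varphi(-q^3)/\chi(-q),\\
f(q,q^5)&=(q^6)_\infty\,\chi(q)/\chi(q^3)=\chi(q)\,\psi(-q^3).
\end{align*}
The first two lines give \eqref{eq:jacobi}. The two parts of $\varphi(q)$ are $\varphi(q^9)$ and $2qf(q^3,q^{15})$, while $P(q)=f(-q^3,q^6)$ and $N(q)=q\psi(-q^9)$. So the other two claims are the third line at $-q^3$ and the fourth line at $q^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exception}]
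By Remark~\ref{rem:converse}, $C_*$ is a non-complete Shimura curve. The rank of the matrix $d\tau/dt$ is invariant under $\Sp_6(\RR)$ and under changes of parameter. It is $3$ for \eqref{eq:exception} and $2$ for \eqref{eq:standard}, so $C_*$ is not of the form \eqref{eq:standard}. By Fact~\ref{fact}(a) it remains to show that an even theta constant vanishes on $C_*$, and that the general point of $C_*$ is indecomposable. We view $\Pi_*(t)$ as the form \eqref{eq:taustar} on $\Lambda$.

\smallskip\noindent{\bf The vanishing theta constant.}
We take $\eps=(1,1,1)$ and $\delta=0$, so we sum $\ex(\tau[x]/8)$ over the $x\in\Lambda$ with odd coordinates. These are the vectors
$$x=(s+d,\ s-d,\ -s-h,\ -s+h),\qquad d\equiv h\not\equiv s \pmod 2,$$
with $s,d,h\in\ZZ$. Put $Q:=\ex(2t)$, $\omega:=\ex(1/3)$, and $\rho(k):=(-1)^{(k^2-1)/8}$ for odd $k$. Then
$$\ex(\tau[x]/8)=\ex(1/16)\,\rho(s-d)\,\omega^{dh}\,Q^{(3s^2+d^2+2h^2)/8}.$$
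We have $\rho(-k)=\rho(k)=-\rho(k+4)$. Hence the terms in which $s$ or $d$ is congruent to $2$ modulo $4$ cancel under $s\mapsto-s$. In the remaining terms, either $s$ is odd and $(d,h)=(4k,2l)$, or $s=4k$ and $d,h$ are odd. The theta constant is therefore $\ex(1/16)\,Q^{3/8}$ times
\begin{equation}\label{eq:sum}
2\psi(-Q^3)\,\Sigma_0+\varphi(-Q^6)\,\Sigma_1,
\end{equation}
where
\begin{align*}
\Sigma_0&=\sum_{k,l\in\ZZ}\omega^{-kl}\,(-Q^2)^{k^2}\,Q^{l^2},\\
\Sigma_1&=\sum_{d,h\text{ odd}}\omega^{dh}\,(-Q)^{(d^2-1)/8}\,(Q^2)^{(h^2-1)/8}.
\end{align*}
By changing the sign of one index, we may replace each power of $\omega$ by its real part. This is $1$ if one of the two indices is divisible by $3$, and $-\frac12$ otherwise. Let $P_1,N_1$ be the values of $P,N$ at $Q$, let $P_2,N_2$ be their values at $-Q^2$, and put
$$W:=P_1P_2+2P_1N_2+2N_1P_2-2N_1N_2 .$$
Lemma~\ref{le:jacobi} gives $\Sigma_0=\chi(Q^3)\chi(-Q^6)\,W$. The definition of $P$ and $N$ gives
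$$\Sigma_1=4\bigl(N_1N_2-N_1P_2-P_1N_2-\tfrac12P_1P_2\bigr)=-2W .$$
So \eqref{eq:sum} equals
$$2W\cdot\bigl(\chi(Q^3)\,\chi(-Q^6)\,\psi(-Q^3)-\varphi(-Q^6)\bigr),$$
which is zero by \eqref{eq:jacobi}.

\smallskip\noindent{\bf Indecomposability.}
Each of the other seven cosets of $2\Lambda$ in $\Lambda$ consists of the vectors with no odd coordinate, or with exactly two odd coordinates in given places. On such a coset the form $x_1^2+x_2^2+2x_3^2+2x_4^2$ takes its minimum only at $0$, respectively at one pair $\pm x$ with entries $1,-1,0,0$. Thus every even theta constant belonging to one of these cosets has a non-zero leading term. The coset of vectors with odd coordinates carries four even characteristics, so at most four even theta constants vanish at a general point of $C_*$. On the product of an elliptic curve and an abelian surface at least six vanish, namely those whose characteristic is odd on both factors. Hence the general point of $C_*$ is indecomposable.
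\end{proof}

\end{document}
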